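\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\title[Torelli theorem for Jacobians as flat tori]
{Global Torelli theorem for Jacobians as flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
The Jacobian variety of a complex projective curve has a natural flat Riemannian metric.
We show that this metric alone determines the curve up to complex conjugation, unless the curve has one of two explicit kinds of symmetry.
Both kinds of symmetry lead to counterexamples.
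\end{abstract}
\maketitle

\section{Introduction}
Let $C$ be a nonsingular complex projective curve of genus $g\geq2$.
The torus $J(C)=H_1(C,\mathbf{R})/H_1(C,\mathbf{Z})$ carries a complex structure, the intersection form, and the flat metric dual to the $L^2$-metric on harmonic $1$-forms.
Any two of these structures determine the third, and by the Torelli theorem they determine $C$.
The intersection form alone gives only the genus, and the complex structure alone is not enough either (see \cite{CG}).
We ask whether the metric alone is enough.
The complex conjugate curve $\overline{C}$ has the same flat torus, so one can hope to recover only the pair $\{C,\overline{C}\}$.

This metric is the object through which Buser and Sarnak \cite{BS} study the Schottky problem, and it led to the theory of symplectic and isodual lattices (\cite{Be}, \cite{Ba}).
If its Gram matrix is given in a canonical homology basis, then the intersection form is given too, and the classical theorem applies; see for instance \cite[Theorem~41]{CPS}.
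The analogous question for metric graphs was answered by Caporaso and Viviani \cite{CV}.
For curves without a marking we know of no earlier result.

The question is closely tied to the Prym-Torelli problem.
If $C\rightarrow Y$ is a double covering with Prym variety $P$, we can reverse the complex structure of $J(C)$ along $J(Y)$ and keep it along $P$.
This gives another principally polarized abelian variety with the same flat torus and the same subvariety $P$.
To decide whether it is a Jacobian, one needs the following result, which has no generality assumption.
\begin{theorem}\label{known}
A double covering of a curve of genus $h$ with $2n$ branch points is determined by its polarized Prym variety in the following cases:
\begin{enumerate}
\item {\rm(Ikeda \cite{I})} $h=1$ and $n\geq3$,
\item {\rm(Naranjo and Ortega \cite{NO2})} $h\geq2$ and $n\geq3$.
\end{enumerate}
\end{theorem}
A curve of genus $h\geq0$ is called an \emph{M-curve} if it has an antiholomorphic automorphism of order $2$ which fixes $h+1$ circles, the largest possible number.
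For example $\mathbf{P}^1$ is an M-curve.
Our main result strengthens the classical Torelli theorem as follows.
\begin{theorem}\label{main}
Let $C$ be a curve of genus $g\geq2$ which satisfies these two conditions:
\begin{itemize}
\item[(a)] every holomorphic involution of $C$ has at least $6$ fixed points;
\item[(b)] $C$ has no antiholomorphic automorphism $\tau$ of order $4$ such that $C/\tau^2$ is an M-curve.
\end{itemize}
If $C'$ is any curve such that $J(C')$ is isometric to $J(C)$, then $C'\cong C$ or $C'\cong\overline{C}$.
\end{theorem}
The conditions hold, for example, for every curve whose automorphism group has odd order, and for every nonsingular plane curve of odd degree at least $5$.
Neither condition can be omitted, and the number $6$ cannot be replaced by $4$.
\begin{theorem}\label{sharp}
There are curves $C,C'$ of genus $g$ with isometric Jacobians such that $C'\not\cong C$ and $C'\not\cong\overline{C}$, in each of the following cases:
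\begin{enumerate}
\item $g\geq2$ is arbitrary, $C$ satisfies {\rm(b)}, and for odd $g$ every holomorphic involution of $C$ has at least $4$ fixed points;
\item $g\geq2$ is any even number, and $C$ satisfies {\rm(a)}.
\end{enumerate}
\end{theorem}
We do not classify all pairs with isometric Jacobians when (a) or (b) fails.

For the proof of Theorem~\ref{main}, we regard $J(C)$ and $J(C')$ as two complex structures on one Euclidean lattice.
Their ratio is an isometry of finite order, and we reduce to the case where its order is a power of $2$.
This produces involutions on both curves, and we then compare the two Prym varieties.
Here Theorem~\ref{known} is needed in a more precise form, in which every isomorphism of Prym varieties comes from an isomorphism of coverings.
We obtain this form from the base locus of the polarization, the object used in \cite{I} and \cite{NO2}.

In Section~\ref{prop}, we collect facts on isometries of Jacobians.
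In Section~\ref{proof}, we deduce Theorem~\ref{main} from a key Proposition, which is proved in Section~\ref{base}.
In Section~\ref{examples}, we construct the examples of Theorem~\ref{sharp}.
In Section~\ref{appl}, we give applications to the Schottky problem, to plane curves, and to the Laplace spectrum of a Jacobian.

All curves are nonsingular, projective and defined over $\mathbf{C}$.
Automorphisms and involutions of curves are holomorphic unless we say otherwise.

\section{Properties of Jacobians as flat tori}\label{prop}
Let $\Lambda$ be a lattice in a Euclidean space $(V,\langle\ ,\ \rangle)$.
We write $\Lambda^*\subset V$ for the dual lattice and $O(\Lambda)$ for the finite group of linear isometries preserving $\Lambda$.
Two flat tori are isometric exactly when their lattices are isometric.

A polarized abelian variety is a pair $(\Lambda,I)$, where $I$ is an isometry of $V$ such that $I^2=-1$ and $\langle Ix,y\rangle\in\mathbf{Z}$ for $x,y\in\Lambda$.
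The polarization is principal if $I\Lambda=\Lambda^*$.
An isomorphism of polarized abelian varieties is an isometry of lattices compatible with the complex structures.
If $J(C)=(\Lambda,I)$, then $J(\overline{C})=(\Lambda,-I)$.

We use the Torelli theorem in its precise form.
\begin{lemma}[{\cite[Theorem~12.1]{Mi}}]\label{torelli}
Let $C$ and $C'$ have genus at least $2$.
Every isomorphism $J(C)\rightarrow J(C')$ of polarized abelian varieties is equal to $\pm f_*$ for an isomorphism $f:C\rightarrow C'$.
\end{lemma}
Recall also that $\Aut(C)$ acts faithfully on $\Lambda$, and that an automorphism acting as $-1$ is a hyperelliptic involution.
Taking $C'=\overline{C}$, we see that an element of $O(\Lambda)$ which anticommutes with $I$ is equal to $\pm\tau_*$ for an antiholomorphic automorphism $\tau$ of $C$.

The next lemma is a variant of the standard argument on two involutions in a finite group.
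\begin{lemma}\label{dihedral}
Let $(\Lambda,I)$ and $(\Lambda,I')$ be principally polarized.
There is $u\in O(\Lambda)$, whose order is a power of $2$, such that
$$
uI=Iu^{-1}\quad\text{and}\quad(\Lambda,I')\cong(\Lambda,Iu).
$$
\end{lemma}
\begin{proof}
Since $I\Lambda=\Lambda^*=I'\Lambda$, the isometry $u_0=I^{-1}I'$ lies in $O(\Lambda)$.
The equality $(Iu_0)^2=I^2$ gives $u_0I=Iu_0^{-1}$, and the same relation holds for all powers of $u_0$.
In the finite cyclic group generated by $u_0$, we write $u_0=us^2$, where the order of $u$ is a power of $2$ and the order of $s$ is odd.
Then $s^{-1}(Iu)s=Ius^2=I'$.
\end{proof}
Let $w$ be a power of $u$, so that $wI=Iw^{-1}$.
On any subspace stable under $u$ and $I$, we have
\begin{equation}\label{rule}
w^2=1\ \Longrightarrow\ wI=Iw,\qquad
w^2=-1\ \Longrightarrow\ wI=-Iw.
\end{equation}
\begin{lemma}\label{quaternion}
Let $Y$ be a curve of genus $h\geq1$ with $J(Y)=(\Lambda,I)$.
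Suppose that $w\in O(\Lambda)$ satisfies $w^2=-1$ and $wI=-Iw$.
Then $h\geq2$, and $Y$ has an antiholomorphic automorphism whose square is a hyperelliptic involution.
\end{lemma}
\begin{proof}
An isometry of the plane which anticommutes with $I$ is a reflection, so $h\neq1$.
Hence $w=\pm\tau_*$ for an antiholomorphic automorphism $\tau$, and the automorphism $\tau^2$ acts as $-1$.
\end{proof}
\begin{lemma}\label{mod2}
Let $Y$ be a curve of genus $h\geq1$ with $J(Y)=(\Lambda,I)$, and let $z\in O(\Lambda)$ act trivially on $\Lambda/2\Lambda$.
Then $z^2=1$.
If $z\neq\pm1$, then $Y$ is an M-curve.
\end{lemma}
\begin{proof}
Let $G\subset O(\Lambda)$ be the subgroup acting trivially on $\Lambda/2\Lambda$.
For $z\in G$, the element $z^2$ has finite order and is congruent to $1$ modulo $4$, so $z^2=1$ by Minkowski's lemma.
Thus $G$ is abelian, and $(1\pm z)/2$ are orthogonal projections which preserve $\Lambda$.
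If $z$ commutes with $I$, these projections decompose $J(Y)$ as a product of polarized abelian varieties.
The theta divisor is irreducible, so in this case $z=\pm1$.

Now let $z\in G\setminus\{\pm1\}$.
The projections are self-adjoint, so they also preserve $\Lambda^*=I\Lambda$.
Hence $z'=I^{-1}zI$ lies in $G$.
Conjugation by $I$ exchanges $z$ and $z'$, so $zz'$ commutes with $I$, and $zz'=\pm1$.
Since $z$ does not commute with $I$, we get $z'=-z$.

If $h=1$, then $\Lambda$ is a rectangular lattice, and the reflection $z$ fixes two circles in the torus $J(Y)\cong Y$.
If $h\geq2$, then $z=\pm\mu_*$ for an antiholomorphic automorphism $\mu$ of order $2$.
Let $m$ be the number of circles fixed by $\mu$.
The rank of $1+\mu_*$ on $\Lambda/2\Lambda$ is $h+1-m$ if $m>0$, and $2\lfloor h/2\rfloor$ if $m=0$ (\cite[\S4]{GH}).
This rank is zero, so $m=h+1$.
\end{proof}
Let $\sigma$ be an involution of $C$ with $2n$ fixed points, and let $\phi:C\rightarrow Y=C/\sigma$ be the quotient, where $Y$ has genus $h$.
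We write $J(C)=(\Lambda,I)$, denote by $V_\pm$ the $(\pm1)$-eigenspaces of $\sigma_*$, and put $\Lambda_\pm=\Lambda\cap V_\pm$.
The Prym variety of $(C,\sigma)$ is $P=(\Lambda_-,I)$.
Since $g=2h-1+n$, we have
\begin{equation}\label{dim}
\dim V_+=2h,\qquad \dim V_--\dim V_+=2n-2.
\end{equation}
Let $K(P)\subset P$ be the kernel of the polarization of $P$.
\begin{lemma}[\cite{Mu}]\label{mumford}
Assume that $n>0$.
\begin{enumerate}
\item The map $\phi^*:J(Y)\rightarrow V_+/\Lambda_+$ is an isomorphism of complex tori, and it multiplies the inner product by $2$.
\item $K(P)=P\cap\phi^*J(Y)$, and this is the group of $2$-torsion points of $\phi^*J(Y)$.
\end{enumerate}
\end{lemma}
\begin{corollary}\label{glue}
If $n>0$ and $z\in O(\Lambda)$ is the identity on $V_-$, then $z$ acts trivially on $\Lambda_+/2\Lambda_+$.
\end{corollary}
\begin{proof}
The isometry $z$ preserves $V_+=V_-^\perp$.
It fixes every point of $P$, and hence every $2$-torsion point of $V_+/\Lambda_+$.
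\end{proof}

\section{Proof of Main theorem}\label{proof}
The following is the key Proposition.
It is proved in Section~\ref{base}.
\begin{proposition}\label{key}
Let $(C,\sigma)$ and $(C',\sigma')$ be curves with involutions, with the same invariants $h\geq1$ and $n\geq3$.
For any isomorphism $F:P\rightarrow P'$ of their polarized Prym varieties, there is a unique isomorphism $f:C\rightarrow C'$ such that $f\sigma=\sigma'f$ and $f_*\vert_P=F$.
\end{proposition}
\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $C'$ is isomorphic to neither $C$ nor $\overline{C}$.
We may write $J(C)=(\Lambda,I)$ and $J(C')=(\Lambda,Iu)$ with $u$ as in Lemma~\ref{dihedral}.
Then $u\neq\pm1$ by Lemma~\ref{torelli}.
Let $2^k$ be the order of $u$, and put $v=u^{2^{k-1}}$.

\emph{Step 1: involutions on $C$ and $C'$.}
If $v=-1$, then $k\geq2$, and Lemma~\ref{quaternion} applies to $w=u^{2^{k-2}}$ by \eqref{rule}.
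It gives an antiholomorphic automorphism $\tau$ of order $4$ with $C/\tau^2\cong\mathbf{P}^1$, contrary to (b).
Hence $v\neq\pm1$.

By \eqref{rule}, $v$ commutes with $I$ and with $Iu$.
By Lemma~\ref{torelli}, there are involutions $\sigma$ of $C$ and $\sigma'$ of $C'$ such that $\sigma_*,\sigma'_*\in\{v,-v\}$.
We use the notation of Section~\ref{prop} for $(C,\sigma)$.
We have $h\geq1$ because $v\neq\pm1$, and $n\geq3$ by (a).
Let $2n'$ be the number of fixed points of $\sigma'$.
If $\sigma'_*=-\sigma_*$, then \eqref{dim} gives $2n'-2=2-2n\leq-4$, which is impossible.
So $\sigma'_*=\sigma_*$, and the two involutions have the same invariants $h$ and $n$.
The subspaces $V_\pm$ are stable under $u$ and $I$, and the two Prym varieties are
$$
P=(\Lambda_-,I),\qquad P'=(\Lambda_-,Iu).
$$

\emph{Step 2: the action of $u$ on $V_-$.}
If $u=\pm1$ on $V_-$, then $P'$ is the Prym variety of $(C,\sigma)$ or of $(\overline{C},\sigma)$, and Proposition~\ref{key} gives $C'\cong C$ or $C'\cong\overline{C}$.
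Hence $u\vert_{V_-}\neq\pm1$.
Let $2^j$ be its order, and put $t=u^{2^{j-1}}$, so that $t\vert_{V_-}$ has order $2$.

We claim that $t\vert_{V_-}\neq-1$.
Otherwise $j\geq2$, and by \eqref{rule} the isometry $w=u^{2^{j-2}}$ gives an isomorphism $(\Lambda_-,I)\rightarrow(\Lambda_-,-I)$.
By Proposition~\ref{key}, there is an antiholomorphic automorphism $\tau$ of $C$ which commutes with $\sigma$ and satisfies $\tau_*=w$ on $V_-$.
The automorphism $\tau^2$ acts as $-1$ on $P$, so $\tau^2=\sigma$ by the uniqueness in Proposition~\ref{key}.
By Corollary~\ref{glue}, $z=w\tau_*^{-1}$ acts trivially on $\Lambda_+/2\Lambda_+$.
If $z=\pm1$ on $V_+$, then on $V_+$ the map $w=\pm\tau_*$ has square $1$ and anticommutes with $I$, which contradicts \eqref{rule}.
So $Y=C/\tau^2$ is an M-curve by Lemma~\ref{mumford}~(1) and Lemma~\ref{mod2}.
This contradicts (b), and the claim follows.

Thus $t$ is not a scalar on $V_-$, while $v=\pm\sigma_*$ is a scalar there.
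Hence $t\neq v$, that is,
\begin{equation}\label{jk}
1\leq j<k.
\end{equation}

\emph{Step 3: the action of $u$ on $V_+$.}
By \eqref{jk} we have $v=1$ on $V_-$, so $v=-1$ on $V_+$.
We apply Lemma~\ref{quaternion} to the restriction of $u^{2^{k-2}}$ to $\Lambda_+$, and find that $Y$ is hyperelliptic of genus $h\geq2$.

By \eqref{rule}, $t$ induces an automorphism of the polarized abelian variety $P$.
By Proposition~\ref{key}, there is an automorphism $\rho$ of $C$ which commutes with $\sigma$ and satisfies $\rho_*=t$ on $V_-$.
We have $\rho^2=1$ by uniqueness, and $\rho\notin\{1,\sigma\}$ because $t$ is not a scalar on $V_-$.
By (a), each of the involutions $\rho$ and $\rho\sigma$ has at least $6$ fixed points.
No point is fixed by both, because the stabilizer of a point is cyclic.
So the involution of $Y$ induced by $\rho$ has at least $6$ fixed points.
An involution of $Y$ other than the hyperelliptic one acts nontrivially on the hyperelliptic quotient $\mathbf{P}^1$, and so has at most $4$ fixed points.
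Therefore $\rho$ induces the hyperelliptic involution, and $\rho_*=-1$ on $V_+$.

Now $t\rho_*\in O(\Lambda)$ is the identity on $V_-$ and is equal to $-t$ on $V_+$.
By Corollary~\ref{glue} and Lemma~\ref{mod2}, we have $t^2=1$ on $V_+$.
Hence $u^{2^j}=1$ on the whole of $V$, which contradicts \eqref{jk}.
\end{proof}

\section{Base locus and the key Proposition}\label{base}
Let $(C,\sigma)$ have invariants $h\geq1$ and $n\geq3$.
We write $\phi_*\mathcal{O}_C=\mathcal{O}_Y\oplus\eta^{-1}$, where $\deg\eta=n$.
Let
$$
\pi:J(C)\longrightarrow Q=J(C)/\phi^*J(Y)=P/K(P)
$$
be the projection.
We put $d=n-2\geq1$, and denote by $W\subset J(C)$ the image of an Abel-Jacobi map $C^{(d)}\rightarrow J(C)$ from the symmetric product.
The next two lemmas are due to Naranjo and Ortega (\cite[Proposition~1.6]{NO1}, \cite[\S3]{NO2}); for $h=1$ see also \cite[\S4]{I}.
We include the short proofs.
\begin{lemma}\label{bs}
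Let $\mathcal{L}$ be an invertible sheaf representing the polarization of $P$.
Then $\pi(\Bs|\mathcal{L}|)$ is a translate of $\pi(W)$.
\end{lemma}
\begin{proof}
For $\delta\in\Pic^{g-1}(C)$, put $\Theta_\delta=\{L\in J(C)\mid h^0(L\otimes\delta)>0\}$.
Any two choices of $\mathcal{L}$ differ by a translation, so we may take $\mathcal{L}=\mathcal{O}(\Theta_\delta)\vert_P$.
Since $P$ and $\phi^*J(Y)$ are orthogonal, $\mathcal{O}(\Theta_{\delta\otimes\phi^*\alpha})\vert_P\cong\mathcal{L}$ for all $\alpha\in J(Y)$.
The resulting sections of $\mathcal{L}$ are not all zero, because $P+\phi^*J(Y)=J(C)$.
Their span is stable under the theta group of $\mathcal{L}$, because $K(P)\subset\phi^*J(Y)$.
The theta group acts irreducibly, so they span $H^0(P,\mathcal{L})$.

Thus $L\in P$ is a base point exactly when the bundle $\mathcal{E}=\phi_*(L\otimes\delta)$ satisfies $h^0(\mathcal{E}\otimes\alpha)>0$ for all $\alpha\in J(Y)$.
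This bundle has rank $2$ and slope $h-1$.
A semistable bundle of this rank and slope has $h^0(\mathcal{E}\otimes\alpha)=0$ for general $\alpha$.
This is a theorem of Raynaud \cite{R}; for $h=1$ it holds because such a bundle is an extension of line bundles of degree $0$.
An unstable bundle contains an invertible subsheaf $A$ of degree $h$, and then $h^0(\mathcal{E}\otimes\alpha)>0$ for all $\alpha$.
So $L$ is a base point if and only if $L\otimes\delta\cong(\phi^*A)(D)$ for some $A\in\Pic^h(Y)$ and some effective divisor $D$, whose degree is $g-1-2h=d$.
In other words, $\Bs|\mathcal{L}|$ is the intersection of $P$ with a translate of $W+\phi^*J(Y)$.
The lemma follows because $\pi(P)=Q$.
\end{proof}
\begin{lemma}\label{birational}
The morphism $C^{(d)}\rightarrow\pi(W)$ is birational.
\end{lemma}
\begin{proof}
A general $D\in C^{(d)}$ contains no fiber of $\phi$, so there is an exact sequence
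$$
0\longrightarrow\mathcal{O}_Y\longrightarrow\phi_*\mathcal{O}_C(D)\longrightarrow\eta^{-1}(\phi_*D)\longrightarrow0,
$$
whose last term has degree $-2$.
Suppose that $D'\in C^{(d)}$ has the same image as $D$, so that $\mathcal{O}_C(D')\cong(\phi^*\alpha)(D)$ with $\alpha\in J(Y)$.
Twisting the sequence by $\alpha$ gives $H^0(C,\mathcal{O}_C(D'))\cong H^0(Y,\alpha)$.
Hence $\alpha$ is trivial, $h^0(\mathcal{O}_C(D'))=1$, and $D'=D$.
\end{proof}
The following argument is a form of Martens' extended Torelli theorem \cite{Ma}, in which we keep track of the isomorphism.
\begin{proof}[Proof of Proposition~\ref{key}]
We mark with a prime the objects attached to $(C',\sigma')$.
The map $F$ sends $K(P)$ onto $K(P')$, so it induces an isomorphism $F_Q:Q\rightarrow Q'$.
By Lemma~\ref{bs}, $F_Q$ sends $\pi(W)$ onto a translate of $\pi'(W')$.
By Lemma~\ref{birational}, we get a birational map from $C^{(d)}$ to $C'^{(d)}$, and hence an isomorphism $G:J(C)\rightarrow J(C')$ of their Albanese varieties.
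It sends $W$ onto a translate of $W'$.
The homomorphism $\pi'G-F_Q\pi$ is constant on $W$, and $W-W$ generates $J(C)$.
Hence
\begin{equation}\label{square}
\pi'G=F_Q\pi.
\end{equation}

Let $\theta$ and $\theta'$ be the classes of the principal polarizations.
Poincar\'e's formula $[W]=\theta^{g-d}/(g-d)!$ gives $(G^*\theta')^{g-d}=\theta^{g-d}$.
We diagonalize the positive Hermitian form $G^*\theta'$ with respect to $\theta$, with eigenvalues $\lambda_1,\dots,\lambda_g>0$.
Then $\prod_{i\in S}\lambda_i=1$ for every set $S$ of $g-d$ indices.
Since $0<g-d<g$, all the $\lambda_i$ are equal to $1$, and $G$ respects the polarizations.

By \eqref{square}, $G$ sends $\phi^*J(Y)$ onto $\phi'^*J(Y')$.
So it sends the orthogonal complement $P$ onto $P'$, and $G\sigma_*=\sigma'_*G$.
Since $\pi'\vert_{P'}$ is an isogeny, \eqref{square} also gives $G\vert_P=F$.
By Lemma~\ref{torelli}, $G=\pm f_*$ for an isomorphism $f:C\rightarrow C'$, and $f\sigma=\sigma'f$ by faithfulness.
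If the sign is negative, we replace $f$ by $f\sigma$.
This proves existence.

For uniqueness, let $f$ be an automorphism of $C$ which commutes with $\sigma$ and acts trivially on $P$.
Then $f$ acts trivially on the space $H^0(Y,\Omega^1_Y\otimes\eta)$ of anti-invariant $1$-forms on $C$.
The sheaf $\Omega^1_Y\otimes\eta$ has degree at least $2h+1$, so it is very ample.
Hence $f$ induces the identity on $Y$, and $f\in\{1,\sigma\}$.
Since $\sigma$ acts as $-1$ on $P$, we have $f=1$.
\end{proof}

\section{Curves with isometric Jacobians}\label{examples}
\subsection{Conjugation of one factor}
For a finite set $S\subset\mathbf{C}$, put $f_S=\prod_{c\in S}(x-c)$.
Let $B_0,B_1,B_2\subset\mathbf{C}$ be disjoint nonempty finite sets whose cardinalities have the same parity.
We denote by $C(B_0,B_1,B_2)$ the curve with function field
$$
\mathbf{C}\bigl(x,\sqrt{f_{B_0}f_{B_1}},\sqrt{f_{B_0}f_{B_2}}\bigr).
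$$
Its genus is $\sharp B_0+\sharp B_1+\sharp B_2-3$.
It is a $(\mathbf{Z}/2\mathbf{Z})^2$-covering of $\mathbf{P}^1$, and the three covering involutions have $2\,\sharp B_0$, $2\,\sharp B_1$ and $2\,\sharp B_2$ fixed points.
Let $X_1,X_2,X_3$ be the intermediate double coverings of $\mathbf{P}^1$, with branch sets $B_0\cup B_1$, $B_0\cup B_2$ and $B_1\cup B_2$.
\begin{lemma}\label{klein}
Suppose that $B_0\subset\mathbf{R}$, and that some M\"obius transformation fixes each point of $B_1$ and sends each point of $B_2$ to its complex conjugate.
Then $C=C(B_0,B_1,B_2)$ and $C'=C(B_0,B_1,\overline{B_2})$ have isometric Jacobians.
\end{lemma}
\begin{proof}
The pull-back maps give an isogeny $\prod_iJ(X_i)\rightarrow J(C)$.
The images of the factors are mutually orthogonal, and the isogeny multiplies the inner product by $2$.
Its composition with the norm maps is multiplication by $2$, so its kernel consists of $2$-torsion points.

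The $2$-torsion points of $J(X_i)$ correspond to the even subsets $S_i$ of the branch set of $X_i$, taken modulo complement.
The unramified double covering attached to $S_i$ is obtained by adjoining $\sqrt{f_{S_i}}$.
So a triple $(S_1,S_2,S_3)$ lies in the kernel exactly when $f_{S_1}f_{S_2}f_{S_3}$ is a square in $\mathbf{C}(C)$.
This means that the symmetric difference of $S_1,S_2,S_3$ is empty or is one of the three branch sets.

The same description holds for $C'$.
The identity, the complex conjugation, and the given M\"obius transformation induce isometries $J(X_i)\rightarrow J(X'_i)$ for $i=1,2,3$ respectively.
On the branch points, all three maps are restrictions of a single bijection $B_0\cup B_1\cup B_2\rightarrow B_0\cup B_1\cup\overline{B_2}$.
Hence the product isometry matches the two kernels, and it descends to an isometry $J(C)\rightarrow J(C')$.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{sharp}~(1)]
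Let $a,b,c_1,c_2,\dots$ be real numbers which are algebraically independent over $\mathbf{Q}$.
We take
\begin{align*}
B_0&=\{c_1,\dots,c_{g+1}\},&B_1&=\{ia\},&B_2&=\{ib\}&&\text{for even $g$},\\
B_0&=\{c_1,\dots,c_{g-1}\},&B_1&=\{ia,i/a\},&B_2&=\{ib,-i/b\}&&\text{for odd $g$}.
\end{align*}
For even $g$ the hypothesis of Lemma~\ref{klein} is clear.
For odd $g$ it holds because the points $(p_1,p_2,q_1,q_2)=(ia,i/a,ib,-i/b)$ have the cross ratio
$$
\frac{(p_1-p_2)(q_1-q_2)}{(q_1-p_2)(q_2-p_1)}
=\frac{(a-a^{-1})(b+b^{-1})}{(ab)^{-1}-ab},
$$
which is unchanged when $b$ is replaced by $-b$.
So $J(C)$ and $J(C')$ are isometric.

The curves $C$, $C'$ and $\overline{C}=C(B_0,\overline{B_1},\overline{B_2})$ are defined over the rational function field $\mathbf{Q}(i)(a,b,c_1,c_2,\dots)$.
Consider its discrete valuation given by the polynomial $c_1-ib$.
The branch points of $C'$ remain distinct in the residue field, and so do those of $\overline{C}$.
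Hence $J(C')$ and $J(\overline{C})$ have good reduction.
The curve $X_2$ has at least $4$ branch points, and exactly two of them collide.
So $X_2$ reduces to an irreducible curve with one node, and $J(C)$ does not have potentially good reduction.
Therefore $C\not\cong C'$ and $C\not\cong\overline{C}$.
In the same way, the valuation given by $c_1-ia$ shows that $C'\not\cong\overline{C}$.
Since $C\not\cong\overline{C}$, the curve $C$ satisfies (b).

Finally let $g$ be odd.
The cross ratios of the $g+3$ branch points generate a field of transcendence degree $g$, so these points are generic modulo M\"obius transformations.
A general Fuchsian group of genus $0$ with at least $5$ periods, all equal to $2$, is maximal (\cite{S}).
Hence $\Aut(C)=(\mathbf{Z}/2\mathbf{Z})^2$, and the involutions of $C$ have $2g-2$, $4$ and $4$ fixed points.
\end{proof}

\subsection{Mestre's isogenies}
Let $g\geq2$ be even, and let $s,\alpha_1,\dots,\alpha_g\in\mathbf{C}$ be algebraically independent over $\mathbf{Q}$.
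We put $b_j=(\alpha_j^2s^2-1)/(\alpha_j^2-s^2)$, and consider the hyperelliptic curves
\begin{align*}
C&:\ y^2=(x-s)(sx-1)\prod_{j=1}^g(x^2-\alpha_j^2),\\
C'&:\ y^2=(x-s)(sx-1)\prod_{j=1}^g(x^2-b_j).
\end{align*}
Let $H\subset J(C)$ be the group of order $2^g$ generated by the classes of the divisors $(\alpha_j,0)-(-\alpha_j,0)$.
\begin{lemma}[{\cite[\S2.1]{Me}}]\label{mestre}
There is a homomorphism $\gamma:J(C)\rightarrow J(C')$ which vanishes on $H$ and whose transpose satisfies ${}^t\gamma\circ\gamma=2$.
\end{lemma}
Thus $\gamma$ multiplies the inner product by $2$.
Its degree is therefore $2^g$, and its kernel is $H$.
\begin{proof}[Proof of Theorem~\ref{sharp}~(2)]
We choose $s$ purely imaginary and $|\alpha_j|=1$, which is compatible with algebraic independence.
The antipodal map $x\mapsto-1/\overline{x}$ exchanges $\alpha_j$ with $-\alpha_j$, and $s$ with $1/s$.
So it lifts to an antiholomorphic automorphism
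$$
\tau(x,y)=(-1/\overline{x},\ \kappa\,\overline{y}/\overline{x}^{\,g+1})
$$
of $C$, for some constant $\kappa$.
We have $\tau^2(x,y)=(x,(-1)^{g+1}|\kappa|^2y)$, so $\tau^2$ is the hyperelliptic involution.
The isometry $w=\tau_*$ therefore satisfies $w^2=-1$, and $1+w$ multiplies the inner product by $2$.
As an endomorphism of the real torus $J(C)$, the map $1+w$ has degree $2^g$.
It vanishes on $H$, because $\tau$ exchanges $(\alpha_j,0)$ and $(-\alpha_j,0)$.
So $1+w$ and $\gamma$ have the same kernel, and they scale the metric by the same factor.
Hence $J(C)$ and $J(C')$ are isometric.

It remains to compare the curves.
Suppose that a set of at least $5$ points is integral for a valuation $\nu$, and that exactly one pair $\{p,q\}$ in it has $\nu(p-q)>0$.
Then $\nu(p-q)$ is the largest valuation of a cross ratio of four of the points.
Moreover, the quadruples having a cross ratio of nonzero valuation are exactly those containing $\{p,q\}$.
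So a M\"obius transformation preserving the set also preserves $\{p,q\}$.

We use valuations of $\mathbf{Q}(s,\alpha_1,\dots,\alpha_g)$, extended to the algebraic closure.
Let $\nu$ be the order of vanishing along $\alpha_1=0$.
Among the branch points of $C$, only $\alpha_1$ and $-\alpha_1$ collide, and their difference has valuation $1$.
For $C'$ we have
$$
b_1-s^{-2}=\frac{\alpha_1^2(s^4-1)}{s^2(\alpha_1^2-s^2)}.
$$
So only $1/s$ and one square root of $b_1$ collide, and their difference has valuation $2$.
Hence $C'$ is not isomorphic to $C\cong\overline{C}$.

Along $\alpha_1=s$, the only colliding pair of branch points of $C$ is $\{\alpha_1,s\}$.
A M\"obius transformation preserving the branch set of $C$ thus preserves both $\{\alpha_1,-\alpha_1\}$ and $\{\alpha_1,s\}$.
It fixes three points, so it is the identity.
Hence the only involution of $C$ is the hyperelliptic one, which has $2g+2\geq6$ fixed points.
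\end{proof}

\section{Applications}\label{appl}
For a curve without involutions, we can compare $J(C)$ with arbitrary principally polarized abelian varieties.
In this case the property of being a Jacobian depends only on the flat metric.
\begin{proposition}\label{schottky}
Let $C$ be a curve of genus $g\geq2$ such that $\Aut(C)$ has odd order.
Then every principally polarized abelian variety isometric to $J(C)$ is isomorphic to $J(C)$ or to $J(\overline{C})$.
\end{proposition}
\begin{proof}
Let $u$ be as in Lemma~\ref{dihedral}, and suppose that $u\neq\pm1$.
Let $v$ be the power of $u$ of order $2$.
By \eqref{rule} and Lemma~\ref{torelli}, $v=\pm f_*$ with $f^2=1$, so $f=1$ and $v=-1$.
Then some power of $u$ has square $-1$, and $C$ is hyperelliptic by Lemma~\ref{quaternion}.
This contradicts the assumption on $\Aut(C)$.
\end{proof}
\begin{corollary}\label{plane}
A nonsingular plane curve $C$ of odd degree $m\geq5$ is determined among all curves, up to complex conjugation, by the flat torus $J(C)$.
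\end{corollary}
\begin{proof}
We check (a) and (b).
The plane model is unique, so every holomorphic or antiholomorphic automorphism of $C$ extends uniquely to $\mathbf{P}^2$.
In suitable coordinates an involution $\sigma$ is $(x:y:z)\mapsto(x:y:-z)$, and the equation of $C$ is even in $z$ because it is irreducible.
Its derivative in $z$ vanishes on the line $z=0$, so this line meets the nonsingular curve $C$ in $m$ distinct points.
Since $m$ is odd, $C$ also contains the isolated fixed point $p=(0:0:1)$.
So $\sigma$ has $m+1\geq6$ fixed points.

Suppose that $\tau$ is antiholomorphic and $\tau^2=\sigma$.
Then $\tau$ commutes with $\sigma$, so it fixes $p$.
Its differential at $p$ is a reflection of the tangent plane of $C$, while the differential of $\sigma$ is $-1$.
This is impossible.
\end{proof}
For a very general curve, the eigenvalues of the Laplacian on $J(C)$ are already enough.
The corresponding statement for a general flat torus is due to Wolpert \cite{W}.
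\begin{proposition}\label{spectrum}
Let $C$ lie outside a suitable countable union of proper real analytic subsets of the Teichm\"uller space of genus $g\geq2$.
Then every principally polarized abelian variety with the same Laplace spectrum as $J(C)$ is isomorphic to $J(C)$ or to $J(\overline{C})$.
\end{proposition}
\begin{proof}
The inner product defines a linear map $q_\Lambda:\Sym^2\Lambda_{\mathbf{Q}}\rightarrow\mathbf{R}$, which varies real analytically on the Teichm\"uller space.
The tensors on which it vanishes identically form a proper subspace stable under $\mathrm{Sp}(2g,\mathbf{Z})$.
This subspace is zero by irreducibility, so we may assume that $q_\Lambda$ is injective.

Let $M$ be the lattice of an isospectral principally polarized abelian variety.
Both lattices are isometric to their duals, so they have the same rank and the same set of squared lengths.
Hence $q_M$ has the same image as $q_\Lambda$, and it is injective too.
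The isomorphism $T=q_M^{-1}q_\Lambda$ sends $\{x^2\mid x\in\Lambda\}$ onto $\{y^2\mid y\in M\}$.
So it identifies the two Veronese varieties, and $T=c\,\Sym^2A$ for some $c\in\mathbf{Q}^*$ and some isomorphism $A:\Lambda_{\mathbf{Q}}\rightarrow M_{\mathbf{Q}}$.
An equality $c\,(Ax)^2=y^2$ with $x\neq0$ shows that $c$ is a square, so we may take $c=1$.
Then $A$ is an isometry from $\Lambda$ onto $M$.
Finally, the injectivity of $q_\Lambda$ gives $O(\Lambda)=\{\pm1\}$, and Lemma~\ref{dihedral} completes the proof.
\end{proof}
\begin{remark}
Proposition~\ref{schottky} does not extend to all the curves in Theorem~\ref{main}.
Suppose that $C$ satisfies (a) and (b), and that it has an involution $\sigma$ for which neither $J(Y)$ nor $P$ is isogenous to its complex conjugate.
Then $(\Lambda,I\sigma_*)$ is isogenous to neither $J(C)$ nor $J(\overline{C})$.
By Theorem~\ref{main}, it is a principally polarized abelian variety which is isometric to a Jacobian but is not a Jacobian.
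\end{remark}

\end{document}
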